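\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\bA{\mathbf A}
\def\bb{\mathbf b}
\def\bu{\mathbf u}
\def\HS{\mathrm{HS}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Calder\'on Problem with a Quarter Derivative]
{Partial Data Calder\'on Problem for Ordered Conductivities with a Quarter Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded scalar conductivity with more than a quarter of a
derivative in $L^4$, for instance a H\"older function of order above $1/4$,
cannot shield any set of positive measure. This holds for measurements on an
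arbitrary boundary patch, in any Lipschitz Riemannian metric of dimension
$n\ge3$. We obtain uniqueness for ordered conductivities and for the support of
inclusions, together with a nearly optimal lower bound on the signal. No unique
continuation theorem is assumed. We prove instead a Carleman estimate which
holds after a vanishing proportion of the modes has been discarded.
\end{abstract}
\maketitle

\section{Introduction}

The partial data theory of the Calder\'on problem in dimensions $n\ge3$ grew out
of the work of Bukhgeim--Uhlmann \cite{BU} and Kenig--Sj\"ostrand--Uhlmann
\cite{KSU}. On admissible manifolds Tzou \cite{Tz} brought it to $L^{n/2}$
potentials, the class in the unique continuation theorem of Jerison--Kenig
\cite{JK}. For regular coefficients the restrictions on the geometry and on the
measurement set have recently been removed \cite{O1,Ca,FK}.

In all these results the equation has the unique continuation property. For much
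rougher conductivities uniqueness fails even with full data
\cite{O2,CJLT2,Non}. This raises a more basic question: can a rough medium
\emph{shield} a region, so that no boundary voltage drives a current through it?
A shielded region can be filled with a better conductor without any change in
the data. The classical way to exclude this is unique continuation, which is
available for Lipschitz conductivities and, by Wolff \cite{W}, in $W^{1,n}$.

We exclude shielding far below these thresholds by counting. About $\tau^{n-1}$
solutions matter at frequency $\tau$. We show that the roughness of the medium
destroys the Carleman estimate for only $o(\tau^{n-1})$ of them.

Let $M$ be a smooth manifold of dimension $n\ge3$ with a locally Lipschitz metric
$g$. Let $\Omega\Subset M$ be a connected Lipschitz domain and
$\Gamma\subset\partial\Omega$ a nonempty open set. A \emph{conductivity} is a
measurable field $\sigma$ of real symmetric endomorphisms of $T\Omega$, bounded
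above and below by positive constants. Let $\mathcal H$ be the closure in
$H^{1/2}(\partial\Omega)$ of the complex Lipschitz functions compactly supported
in $\Gamma$. The local Dirichlet--Neumann map is the Hermitian form
\[
\Lambda_\sigma(f)=\int_\Omega\langle\sigma\nabla u_f,\nabla u_f\rangle\,dV_g,
\qquad \dv_g(\sigma\nabla u_f)=0,\quad u_f|_{\partial\Omega}=f\in\mathcal H .
\]
A connected open set $U\subset\Omega$ is \emph{accessible} if it contains
$\Omega\cap B_*$ for some open neighbourhood $B_*$ of a point of $\Gamma$.
Throughout, $\gamma$ is a scalar function with
\begin{equation}\label{class}
0<\inf\gamma\le\sup\gamma<\infty,\qquad
\gamma\in W^{s,4}(\Omega)\ \text{ for some } s>\tfrac14 .
\end{equation}

\begin{theorem}\label{main}
Let $\sigma_1,\sigma_2$ be conductivities with $\sigma_1=\gamma\,\mathrm{Id}$ on
an accessible set $U$. Suppose that, for one choice of sign,
$\pm(\sigma_2-\sigma_1)$ is positive semidefinite a.e.\ in $U$ and is nonzero on
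a subset of $U$ of positive measure. Then
$\Lambda_{\sigma_1}\ne\Lambda_{\sigma_2}$. Moreover, there is $C$ such that for
every $k\ge2$
\[
\pm\big(\Lambda_{\sigma_2}(f)-\Lambda_{\sigma_1}(f)\big)\ \ge\
\exp\big(-Ck^{1/(n-1)}\log k\big)\,\|f\|_{\mathcal H}^2
\]
for all $f$ in some $k$-dimensional subspace of $\mathcal H$.
\end{theorem}

No regularity is required of $\sigma_2$, and nothing is required outside $U$.
Concentric Euclidean balls show that the rate is optimal up to the factor
$\log k$. The class \eqref{class} contains the positive functions in
$C^\alpha(\overline\Omega)$ for $\alpha>1/4$. It also contains the uniformly
elliptic functions in $W^{r,p}$ with $r\le1$, $p\le4$ and $rp>1$, since their
translation differences satisfy
$\|\gamma(\cdot+t)-\gamma\|_{L^4}^4\le C|t|^{rp}$. Taking $U=\Omega$ in
Euclidean space gives the following special case.

\begin{cor}
Let $\Omega\subset\R^n$, and let $\gamma_1,\gamma_2$ be ordered scalar
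conductivities with the same local Dirichlet--Neumann map. If one of them lies in
$C^\alpha(\overline\Omega)$ with $\alpha>1/4$, or in $W^{1,p}(\Omega)$ with
$p>1$, then $\gamma_1=\gamma_2$ a.e.
\end{cor}

The theorem also gives a form of Isakov's uniqueness theorem \cite{Is} in a rough
background.

\begin{cor}\label{incl}
For $j=1,2$ let $K_j$ be the essential support of
$\sigma_j-\gamma\,\mathrm{Id}$. Suppose that $K_j\Subset\Omega$, that
$\Omega\setminus K_j$ is connected, and that each point of $\partial K_j$ has a
neighbourhood in which $\sigma_j-\gamma\,\mathrm{Id}$ is semidefinite of one
sign. If $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$, then $K_1=K_2$.
\end{cor}

When unique continuation is available, conclusions of this kind follow from the
localized potentials of Gebauer \cite{Ge} and the monotonicity method of
Harrach--Ullrich \cite{HU}. Without a sign condition, but with full Euclidean
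data, Chen--Jiang--Liu--Tao \cite{CJLT1,CJLT2} prove uniqueness for uniformly
elliptic conductivities in $W^{1,2}$, and in $W^{r,p}$ for $r-n/p>\sqrt3-1$. See
also \cite{Hol} on scalar H\"older conductivities.

The main tool is the following substitute for unique continuation. Decreasing $s$
if necessary, we assume from now on that $s\le1/2$, and we fix $0<\delta<4s-1$.

\begin{prop}\label{ucp}
Let $V\Subset M$ be open and connected, let $\gamma\in W^{s,4}_{\rm loc}(V)$ be
bounded above and below by positive constants, and put
$P=-\dv_g\gamma\nabla$. Let $V_0\subset V$ be open and nonempty, and let
$K\Subset V$. There is $C$ such that, for all large $\tau$,
\[
\|v\|_{H^1(K)}\le e^{C\tau}\big(\|v\|_{H^1(V_0)}+\|Pv\|_{H^{-1}(V)}\big)
+e^{-\tau}\|v\|_{H^1(V)}
\]
for all $v$ in a closed subspace of $H^1(V)$ of codimension at most
$C\tau^{n-1-\delta}$.
\end{prop}

The idea of discarding a few singular directions, counted by a Hilbert--Schmidt
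norm, is due to \cite{CJLT1}. There the weight is linear and one may discard only
$o(\tau^{n-2})$ directions. We use a Gaussian weight, which allows
$o(\tau^{n-1})$, and we count with the fourth power of the coefficient instead of
its square. Averaging over weights, and norms adapted to the characteristic set,
come from Haberman--Tataru \cite{HT}. Convexified weights were used with such
norms by Caro--Rogers \cite{CR}. The Liouville transform with a smoothed
logarithm appears in \cite{CJLT2}.

We do not prove uniqueness without a sign condition; see \cite{Non} for
nonuniqueness below $W^{1,2}$. We also do not know whether the exponent $1/4$ is
optimal.

Section \ref{sec:wp} collects facts about wave packets, and Section \ref{sec:hs}
counts the exceptional modes. Section \ref{sec:carl} proves the Carleman estimate
and Proposition \ref{ucp}. Section \ref{sec:loc} produces localized solutions,
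from which Theorem \ref{main} and Corollary \ref{incl} are deduced in Section
\ref{sec:proof}.

\section{Elementary Wave Packet Calculus}\label{sec:wp}

Until Section \ref{sub:ucp} we work in $\R^n$. Let $A$ be a real symmetric matrix
field with $\|A-I\|_{W^{1,\infty}}\le\epsilon_0\le1/2$. Let
$\Sigma=\{1\le|x|\le10\}$, and let $y$ be a parameter with $|y|\le1/4$. We write
$\lesssim$ for inequalities with constants independent of $\tau$ and $y$, and
$\|\cdot\|$ for $L^2$ norms. We put
$\|u\|_1^2=\|u\|^2+\tau^{-2}\|\nabla u\|^2$, with dual norm $\|\cdot\|_{-1}$.

\subsection{The Bargmann transform}
For $z=(x,\xi)\in\R^{2n}$ set
\[
\psi_z(t)=(2\pi)^{-n/2}(\tau/\pi)^{n/4}e^{i\xi\cdot t-\tau|t-x|^2/2},
\qquad Tu(z)=\int u\,\overline{\psi_z}\,dt .
\]
Then $T:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. More precisely,
$\int|Tu|^2d\xi$ is a Gaussian average of $|u|^2$ at scale $\tau^{-1/2}$ about
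$x$, and $\int|Tu|^2dx$ is a Gaussian average of $|\hat u|^2$ at scale
$\tau^{1/2}$ about $\xi$. Plancherel's theorem in $\xi$ also gives
\begin{equation}\label{freeze}
\|T(AF)-A(x)TF\|\le C_n\epsilon_0\tau^{-1/2}\|F\|.
\end{equation}

Let $D=\tau^{-1}\nabla-\chi_1(t)(t-y)$, where $\chi_1\in C_c^\infty$ equals one
for $|t|\le11$. If $u\in L^2$ is supported in $\Sigma$, integration by parts
gives the exact identity
\begin{equation}\label{exact}
T(Du)=\zeta\,Tu,\qquad \zeta=i\xi/\tau-(x-y).
\end{equation}
Let $L\ge1$ be a constant, to be fixed in Section \ref{sec:carl}, and define
\[
\Theta=\{\tfrac12\le|x|\le11,\ |\xi|\le4L\tau\},\qquad
p=\zeta\cdot A(x)\zeta,\qquad m=|p|+\tau^{-1/2}.
\]
On $\Theta$ we have $|x-y|\ge1/4$ and $|\zeta|+m\lesssim1$.

\subsection{Frequency cutoffs}
Let $S_\lambda$ be the Fourier multiplier with symbol $\chi_0(\xi/\lambda)$. Here
$\chi_0$ is smooth, real and even, equals one for $|\xi|\le1$, and vanishes for
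$|\xi|\ge2$. These operators are uniformly bounded on every $L^r$, and their
commutators with a fixed Lipschitz function are $O(\lambda^{-1})$ on $L^r$. Put
$S=S_{L\tau}$.

\begin{lemma}\label{basic}
We have $\|1_\Theta Tf\|\lesssim\|f\|_{-1}$. If $F\in L^2$ is supported in
$\Sigma$, then
\begin{equation}\label{tails}
\|1_{\Theta^c}TSF\|+\|ST^*1_{\Theta^c}TF\|\lesssim\tau^{-1}\|F\|.
\end{equation}
If $Y_\kappa=\{z\in\Theta:|p|<\kappa\tau^{-1/2}\}$, then
$\|1_{Y_\kappa}T\|^2\le C_n\kappa$.
\end{lemma}

\begin{proof}
The Gaussian average in $\xi$ gives the first bound. It also shows that
$1_{\{|\xi|>4L\tau\}}TS$ and its adjoint are exponentially small. The Gaussian
average in $x$ and the decay of the kernel of $S$ show that $TF$ and $TSF$ have
norm $O(\tau^{-\infty})\|F\|$ outside $\{1/2\le|x|\le11\}$. This proves
\eqref{tails}.

The kernel of $TT^*$ has modulus
$(2\pi)^{-n}e^{-\tau|x-x'|^2/4-|\xi-\xi'|^2/4\tau}$. Since
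$\operatorname{Im}p=-2\tau^{-1}\xi\cdot A(x)(x-y)$, each fibre of $Y_\kappa$ over
$x$ lies in a slab of width $C\kappa\tau^{1/2}$. Schur's test gives
$\|1_{Y_\kappa}TT^*1_{Y_\kappa}\|\le C_n\kappa$.
\end{proof}

\section{Hilbert--Schmidt Estimates}\label{sec:hs}

Define $J=T^*1_\Theta m^{-1/2}$. The set $\Theta$ is the union of $O(\log\tau)$
pieces $\Theta_d=\Theta\cap\{d\le m<2d\}$, where $d=2^j\tau^{-1/2}\lesssim1$ and
$j\ge0$. Put $J_d=J1_{\Theta_d}$, so that $\|J_d\|\le d^{-1/2}$. We denote by
$\mathbb E$ the average over $|y|\le1/4$.

\begin{lemma}\label{hs}
Let $\beta\in L^2(\R^n)$ be independent of $y$, let $S'\in\{I,S\}$, and let
$d'\le d$. Then
\begin{align}
\|\beta S'J_d\|_{\HS}^2&\lesssim\tau^nd\,\|\beta\|^2,\label{hs1}\\
\mathbb E\|J_d^*\beta J_{d'}\|_{\HS}^2&\lesssim\tau^n\frac{d'}d
\int w(K)|\hat\beta(K)|^2dK,
\qquad w(K)=\min\Big(1,\frac{d^2\tau^2}{|K|^2}\Big).\label{hs2}
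\end{align}
\end{lemma}

\begin{proof}
For fixed $x$ put $\omega=A(x)^{1/2}(x-y)$ and $\eta=A(x)^{1/2}\xi/\tau$. Then
$|\omega|\sim1$ and
\[
p=|\omega|^2-|\eta|^2-2i\eta\cdot\omega .
\]
Hence each fibre of $\Theta_d$ has volume $O(\tau^nd^2)$. We also have
$|S'\psi_z|\le\mu*|\psi_{(x,0)}|$ for a positive measure $\mu$ of bounded mass,
and $\int(\mu*|\psi_{(x,0)}|)(t)^2dx\lesssim1$ for every $t$. Inserting these
bounds in $\int_{\Theta_d}m^{-1}\|\beta S'\psi_z\|^2dz$ gives \eqref{hs1}.

For \eqref{hs2}, fix $x,x',K$. We claim that
\begin{equation}\label{geom}
\mathbb E\,\big|\{\xi':(x',\xi')\in\Theta_{d'},\ (x,\xi'+K)\in\Theta_d\}\big|
\lesssim\tau^nd'^2(1+\tau|x-x'|^2)\,w(K).
\end{equation}
The fibre bound gives $O(\tau^nd'^2)$ for the left side. On $\Theta$ the symbol
$p$ is Lipschitz in $x$, so the second condition implies
\[
|p(x',\xi'+K)|\lesssim e:=d(1+\tau^{1/2}|x-x'|).
\]
Use the variables $\omega,\eta$ at $(x',\xi')$, and put
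$k=A(x')^{1/2}K/\tau$. The vectors $\omega,\eta,k$ are bounded, and
\[
\big||\omega|^2-|\eta|^2\big|+|\eta\cdot\omega|\lesssim d',\qquad
|k\cdot\omega|+\big|2\eta\cdot k+|k|^2\big|\lesssim e .
\]
It suffices to show that these pairs $(\omega,\eta)$ have measure
$O(d'^2e^2/|k|^2)$ when $e/|k|$ is small. In that case $d'$ is small, so
$|\eta|\sim1$.

Fix $\eta$, and let $k_\perp$ be the component of $k$ orthogonal to $\eta$. The
component of $\omega$ along $\eta$ and the length of its other component are each
confined to an interval of length $O(d')$. The direction of that other component
lies in a fraction $O(e/|k_\perp|)$ of the sphere $S^{n-2}$. So the admissible
$\omega$ have measure $O(d'^2e/|k_\perp|)$. Now $|k_\perp|\sim|k||\eta'|$, where
$\eta'$ is the component of $\eta$ orthogonal to $k$. The component of $\eta$
along $k$ lies in an interval of length $O(e/|k|)$. Since $n\ge3$, the function
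$|\eta'|^{-1}$ is locally integrable on $\R^{n-1}$. Integrating in $\eta$ proves
\eqref{geom}.

Put $X=(x+x')/2$, $K=\xi-\xi'$ and $g_X(t)=\tau^{n/2}e^{-\tau|t-X|^2}$. Then
\[
|\langle\beta\psi_{z'},\psi_z\rangle|
=c_ne^{-\tau|x-x'|^2/4}\,|\widehat{\beta g_X}(K)|,\qquad
\int|\widehat{\beta g_X}(K)|^2dX
=c_n'\int|\hat\beta(K')|^2e^{-|K-K'|^2/2\tau}dK'.
\]
Square the kernel of $J_d^*\beta J_{d'}$, bound the two factors $m^{-1}$ by
$(dd')^{-1}$, and integrate in $y$ and $\xi'$ using \eqref{geom}. The integral in
$x-x'$ contributes $O(\tau^{-n/2})$. Since $d\tau\ge\tau^{1/2}$, we have
$\int w(K)e^{-|K-K'|^2/2\tau}dK\lesssim\tau^{n/2}w(K')$. This proves \eqref{hs2}.
\end{proof}

We apply the lemma to real functions $b=b'+b''$, depending on $\tau$ but not on
$y$, such that
\begin{equation}\label{b}
\begin{gathered}
\|b\|_{L^4}+\|b'\|_{L^4}\lesssim\tau^{-s},\qquad
\|b''\|_{L^2}\lesssim\tau^{-2s},\\
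\|S_{\kappa\tau}b'\|_{L^4}\lesssim\kappa^{1/2}\tau^{-s}
\quad\text{for }\tau^{-1/2}\le\kappa\le1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{count}
Given a fixed finite number of such functions, for every large $\tau$ there is a
choice of $y$ with the following property. Each of the operators $bSJ$, $J^*b$
and $J^*bJ$ has norm $O(1/\log\tau)$ on a closed subspace of codimension
$O(\tau^{n-4s}(\log\tau)^{16})$.
\end{lemma}

\begin{proof}
Put $\vartheta=(\log\tau)^{-4}$. Call an operator \emph{negligible} if it is a
sum $R_1+R_2$ with $\|R_1\|\lesssim\vartheta$ and
$\mathbb E\|R_2\|_{\HS}^2\lesssim\vartheta^{-2}\tau^{n-4s}$. We show that each of
our operators is a sum of $O((\log\tau)^3)$ negligible ones. We use repeatedly
the splitting
\begin{equation}\label{split}
\beta=\beta1_{\{|\beta|\le\lambda\}}+\beta1_{\{|\beta|>\lambda\}},\qquad
\|\beta1_{\{|\beta|>\lambda\}}\|^2\le\lambda^{-2}\|\beta\|_{L^4}^4 .
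\end{equation}

Splitting $b$ at $\lambda=\vartheta d^{1/2}$ and using \eqref{hs1} shows that
$bS'J_d$ is negligible. This treats $bSJ$ and, by taking adjoints, $J^*b$.

For $J_d^*bJ_{d'}$ we may assume $d'\le d$, again by taking adjoints. The term
with $b''$ is negligible by \eqref{hs2}. Put $\kappa_i=2^id$, and let $I$ be the
first index with $\kappa_I\ge1$. If $I=0$, put $\beta_0=b'$. Otherwise write
$b'=\sum_{i=0}^I\beta_i$ with
\[
\beta_0=S_{\kappa_0\tau}b',\qquad
\beta_i=(S_{\kappa_i\tau}-S_{\kappa_{i-1}\tau})b'\ \ (0<i<I),\qquad
\beta_I=(1-S_{\kappa_{I-1}\tau})b'.
\]
By \eqref{b}, $\|\beta_i\|_{L^4}^4\lesssim\kappa_i^2\tau^{-4s}$. Split $\beta_i$
by \eqref{split} at $\lambda=\vartheta(dd')^{1/2}$. If $i\ge1$, apply to both
parts the multiplier $1-S_{\kappa_i\tau/4}$, which fixes $\beta_i$. The bounded
part gives an operator of norm $O(\vartheta)$. On the Fourier support of the
other part we have $w\lesssim d^2/\kappa_i^2$; for $i=0$ this is just $w\le1$. By
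\eqref{hs2}, its mean square Hilbert--Schmidt norm is
\[
\lesssim\ \tau^n\,\frac{d'}d\cdot\frac{d^2}{\kappa_i^2}\cdot
\frac{\kappa_i^2\tau^{-4s}}{\vartheta^2dd'}=\vartheta^{-2}\tau^{n-4s}.
\]

After summation, each operator is a sum of one with norm $O(1/\log\tau)$ and one
with mean square Hilbert--Schmidt norm $O(\tau^{n-4s}(\log\tau)^{14})$. Choose
$y$ at which the sum of these finitely many squared norms is at most its mean.
The Hilbert--Schmidt parts then have $O(\tau^{n-4s}(\log\tau)^{16})$ singular
values above $1/\log\tau$. Remove the corresponding singular vectors.
\end{proof}

\section{Carleman Estimate with Finite Codimension}\label{sec:carl}

Let $h\in L^\infty\cap W^{s,4}(\R^n)$ be real and compactly supported. Put
$P=-\dv(e^{2h}A\nabla)$ and $\phi=\tau|x-y|^2/2$.

\begin{prop}\label{carl}
Suppose that $\epsilon_0$ is small in terms of $n$ and an upper bound for
$\|h\|_{L^\infty}$. Then for every large $\tau$ there are a point $|y|\le1/4$ and
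a closed subspace of $\{v\in H^1:\operatorname{supp}v\subset\Sigma\}$, of
codimension at most $\tau^{n-1-\delta}$, on which
\[
\|e^\phi v\|_1\lesssim\tau^{-3/2}\|e^\phi Pv\|_{-1}.
\]
\end{prop}

\subsection{Decomposition of the conjugated operator}
Put $H=S_\tau h$, $a=e^{2(h-H)}$ and $\theta=\tau^{-1}\nabla H$. The functions
$H$, $a^{\pm1}$ and $\theta$ are bounded in terms of $\|h\|_{L^\infty}$, so
$e^{\pm H}$ are bounded multipliers for $\|\cdot\|_{\pm1}$. With
$u=e^{\phi+H}v$, a direct computation gives
\[
f:=-\tau^{-2}e^{\phi-H}Pv=(D+\theta)\cdot aA(D-\theta)u .
\]
Write $\cD=(D,1)$ and $\bu=\cD u$. This identity becomes
\begin{equation}\label{eq}
f=\cD\cdot(\bA+\bb)\bu,\qquad
\bA=\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad
\bb=\begin{pmatrix}(a-1)A&-aA\theta\\(aA\theta)^t&-aA\theta\cdot\theta\end{pmatrix}.
\end{equation}
It suffices to prove $\|u\|_1\lesssim\tau^{1/2}\|f\|_{-1}$ on a suitable
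subspace.

The entries of $\bb$ are bounded, and we check that they satisfy \eqref{b}. For
$\lambda\ge1$ we have $\|h-S_\lambda h\|_{L^4}\lesssim\lambda^{-s}$ and
$\|\nabla S_\lambda h\|_{L^4}\lesssim\lambda^{1-s}$. Thus $h-H$ and $\theta$ are
$O(\tau^{-s})$ in $L^4$. Let $b'$ be the part linear in these two quantities,
namely an entry of $2(h-H)A$ or $\pm A\theta$, or zero. Then
$|b''|\lesssim|h-H|^2+|\theta|^2$, which gives the bound on $b''$. Next,
$S_{\kappa\tau}(h-H)=0$ for $\kappa\le1/2$, and
\[
\|S_{\kappa\tau}\theta\|_{L^4}\lesssim\kappa^{1-s}\tau^{-s}
\le\kappa^{1/2}\tau^{-s}.
\]
Commuting $S_{\kappa\tau}$ with $A$ costs a factor
$(\kappa\tau)^{-1}\le\kappa^{1/2}$. This proves \eqref{b}.

For $w\in H^1(\R^n)$, ellipticity gives
\[
-\operatorname{Re}\langle\cD\cdot(\bA+\bb)\cD w,w\rangle
\ge c\tau^{-2}\|\nabla w\|^2-C\|w\|^2,
\]
where $c$ and $C$ depend only on $n$ and the bound for $\|h\|_{L^\infty}$. We fix
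$L$ so large that
\begin{equation}\label{coer}
\|w\|_1\lesssim\|\cD\cdot(\bA+\bb)\cD w\|_{-1}
\quad\text{whenever }\operatorname{supp}\hat w\subset\{|\xi|\ge L\tau\}.
\end{equation}

\subsection{Proof of Proposition \ref{carl}}
Choose $y$ by Lemma \ref{count}, applied to the entries of $\bb$. Define
\[
\cN^2=\int_\Theta m|Tu|^2+\int_{\Theta^c}|T\bu|^2 .
\]
By \eqref{exact}, $T\bu=(\zeta,1)Tu$. Therefore
\begin{equation}\label{N}
\|u\|\le\|\bu\|\le C_L\tau^{1/4}\cN .
\end{equation}
Here and below $C_L$ depends only on $n$ and $L$.

Write $\bu=JG+\bu_1$, where $G=m^{1/2}1_\Theta T\bu$ and
$\bu_1=T^*1_{\Theta^c}T\bu$. Both depend linearly and continuously on $u$, and
$\|G\|+\|\bu_1\|\lesssim\cN$. Require the components of $G$ and $\bu_1$ to lie in
the subspaces given by Lemma \ref{count}. This imposes
$O(\tau^{n-4s}(\log\tau)^{16})$ linear conditions on $u$, which is at most
$\tau^{n-1-\delta}$ for large $\tau$. Under these conditions
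\begin{equation}\label{small}
\|J^*\bb\bu\|+\|\bb S\bu\|+\|S\bb\bu\|=o(1)\,\cN ,
\end{equation}
uniformly in $u$. Indeed, the first term is at most
$\|J^*\bb JG\|+\|J^*\bb\bu_1\|$. By \eqref{tails}, the second is at most
$\|\bb SJG\|+O(\tau^{-1})\|\bu\|$. Again by \eqref{tails}, the third is
$\lesssim\|1_\Theta T\bb\bu\|+\tau^{-1}\|\bu\|$, and
$\|1_\Theta T\bb\bu\|\lesssim\|J^*\bb\bu\|$ because $m\lesssim1$ on $\Theta$.

\emph{Large frequencies.} Apply $Q=1-S$ to \eqref{eq}. The commutators of $Q$
with $\cD$ and $\bA$ are $O(\tau^{-1})$ on $L^2$, and
$Q\bb-\bb Q=\bb S-S\bb$. By \eqref{N} and \eqref{small},
\[
\|\cD\cdot(\bA+\bb)\cD Qu-Qf\|_{-1}=o(1)\,\cN .
\]
Then \eqref{coer} gives $\|Q\bu\|\le C\|f\|_{-1}+o(1)\cN$. Using \eqref{tails} we
obtain
\begin{equation}\label{hi}
\|1_{\Theta^c}T\bu\|\le C\|f\|_{-1}+o(1)\,\cN .
\end{equation}

\emph{Small frequencies.} Apply $T$ to \eqref{eq} and use \eqref{exact}:
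\[
Tf=p\,Tu+(\zeta,1)\cdot\big(T(\bA\bu)-\bA(x)T\bu\big)+(\zeta,1)\cdot T(\bb\bu).
\]
Multiply by $1_\Theta m^{-1/2}\le\tau^{1/4}$. Lemma \ref{basic}, \eqref{freeze},
\eqref{N} and \eqref{small} give
\[
\|1_\Theta m^{-1/2}p\,Tu\|\le C\tau^{1/4}\|f\|_{-1}+(C_L\epsilon_0+o(1))\,\cN .
\]
For $\kappa\le1$, Lemma \ref{basic} and \eqref{N} give
\[
\int_{Y_\kappa}m|Tu|^2\le2\tau^{-1/2}C_n\kappa\|u\|^2\le C_L\kappa\,\cN^2 .
\]
Fix $\kappa$, depending only on $n$ and $L$, so that the right side is at most
$\cN^2/4$. On $\Theta\setminus Y_\kappa$ we have $m\le(1+\kappa^{-1})|p|$. Hence
\[
\|1_\Theta m^{1/2}Tu\|\le C\tau^{1/4}\|f\|_{-1}
+\big(\tfrac12+C_L\epsilon_0+o(1)\big)\cN .
\]
Add \eqref{hi}. For small $\epsilon_0$ and large $\tau$ we get
$\cN\lesssim\tau^{1/4}\|f\|_{-1}$. By \eqref{N},
$\|u\|_1\lesssim\|\bu\|\lesssim\tau^{1/2}\|f\|_{-1}$. \qed

\subsection{Proof of Proposition \ref{ucp}}\label{sub:ucp}
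Take coordinates centred at $x_*\in V$ with $g_{ij}(x_*)=\delta_{ij}$, and
rescale them so that $B_{12}$ corresponds to a ball of small radius $12\rho$. We
call this an \emph{adapted chart}. In it the Dirichlet form is a constant
multiple of $\int\gamma A\nabla v\cdot\nabla\bar v\,dx$, where
$\|A-I\|_{W^{1,\infty}(B_{12})}=O(\rho)$ locally uniformly in $x_*$. We cut off
$A-I$ and $\log\gamma$ outside a neighbourhood of $\Sigma$. Then Proposition
\ref{carl} applies once $\rho$ is small.

It also applies after the inversion $\iota(x)=x/|x|^2$. Indeed, the inversion
replaces $\gamma$ by $|x|^{4-2n}\gamma\circ\iota$, and $A-I$ by
$O(A\circ\iota-I)O$, where $O=I-2xx^t/|x|^2$.

Let $\chi$ be smooth, supported in $\Sigma$, and equal to one for
$2\le|x|\le9$. In the inverted chart apply Proposition \ref{carl} to $\chi v$,
using
\begin{equation}\label{cut}
P(\chi v)=\chi Pv-\dv(\gamma vA\nabla\chi)-\gamma A\nabla\chi\cdot\nabla v .
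\end{equation}
We have $\phi\le81\tau/32$ for $|x|\le2$, and $\phi\ge121\tau/32$ for
$|x|\ge3$. Inverting back, we find for large $\tau$ that
\begin{equation}\label{three}
\|v\|_{H^1(B_{1/3})}\le e^{C\tau}\big(\|v\|_{H^1(B_{1/9})}
+\|Pv\|_{H^{-1}(V)}\big)+e^{-\tau}\|v\|_{H^1(V)}
\end{equation}
on a closed subspace of codimension at most $\tau^{n-1-\delta}$.

Let $\mathcal G$ be the set of points having a neighbourhood $K$ for which
Proposition \ref{ucp} holds. It is open and contains $V_0$. The proposition then
holds for every $K\Subset\mathcal G$: take a finite cover, intersect the
subspaces, and double $\tau$ to absorb constants.

Suppose that $\mathcal G$ has a boundary point in $V$. Choose $x_*\in\mathcal G$
very close to it, and an adapted chart in which $x_*$ has distance $1/6$ from the
complement of $\mathcal G$. The proposition holds for $B_{1/9}$. Use it with
parameter $(C+1)\tau$ in \eqref{three}, and then double $\tau$. This shows that
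$B_{1/3}\subset\mathcal G$, a contradiction. Hence $\mathcal G=V$. \qed

\section{Localized Solutions}\label{sec:loc}

\subsection{Dipoles}
The next lemma shows that a small dipole produces a field next to it, whatever
happens farther away.

\begin{lemma}\label{dip}
Let $\mathsf a$ and $\mathsf B$ be bounded measurable real matrix fields on
$B_{12}$, with $\mathsf a$ symmetric and uniformly elliptic. Let $x_0$ be a
Lebesgue point of both, let $e$ be a real unit vector with
$\mathsf B(x_0)e\ne0$, and let $C_0>0$. There is $c_0>0$ with the following
property. If $0<\ell<c_0$, $\|\nabla v\|_{L^2(B_{12})}\le C_0$ and
\[
\dv(\mathsf a\nabla v)=\dv(\mathsf BF),\qquad
F=|B_\ell|^{-1/2}\,e\,1_{B(x_0,\ell)},
\]
then $\|\nabla v\|_{L^2(B(x_0+4\ell\nu,\ell))}\ge c_0$ for every unit vector
$\nu$.
\end{lemma}

\begin{proof}
Otherwise there are $\ell_j\to0$, $\nu_j\to\nu$ and solutions $v_j$ for which
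this norm tends to zero. The functions $\ell_j^{n/2-1}v_j(x_0+\ell_jX)$ have
bounded Dirichlet integrals. Modulo constants, a subsequence converges weakly in
$H^1_{\rm loc}(\R^n)$ to a function $v_\infty$. The rescaled coefficients are
bounded and converge in $L^2_{\rm loc}$, so
\[
\dv(\mathsf a(x_0)\nabla v_\infty)=|B_1|^{-1/2}\dv(\mathsf B(x_0)e\,1_{B_1}).
\]
Also $\nabla v_\infty=0$ near $4\nu$. By analyticity $v_\infty$ is constant
outside $\overline{B_1}$, and so $\int\nabla v_\infty=0$. Test the equation with
a function equal to $\mathsf B(x_0)e\cdot X$ near $\overline{B_1}$. The result is
$0=|B_1|^{1/2}|\mathsf B(x_0)e|^2$, a contradiction.
\end{proof}

\subsection{Solutions which are large on a prescribed set}
Let $U$, $\gamma$ and $\sigma_1$ be as in Theorem \ref{main}, and let $u_f$ be
the solution for $\sigma_1$.

\begin{prop}\label{loc}
Let $W$ be a bounded measurable field of real positive semidefinite endomorphisms
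on $U$ which is not a.e.\ zero, and let $R\ge1$. There is $C$ such that for every
$k\ge2$ the form
\[
q(f)=\int_U\langle W\nabla u_f,\nabla u_f\rangle
-R\int_{\Omega\setminus U}|\nabla u_f|^2
\]
is at least $\exp(-Ck^{1/(n-1)}\log k)\|f\|^2_{\mathcal H}$ on some
$k$-dimensional subspace of $\mathcal H$.
\end{prop}

\begin{proof}
Shrink $B_*$ so that it is connected, relatively compact, and meets
$\partial\Omega$ only in $\Gamma$. Extend $\gamma$ to $B_*$ in $W^{s,4}$,
truncating to preserve its bounds. Centre an adapted chart at a density point of
$\{W\ne0\}$. We take it so small that $\overline{B_{12}}\subset U$, that
Proposition \ref{carl} applies, and that $\{W\neq0\}\cap\{3<|x|<4\}$ has positive
measure.

Put $\epsilon=e^{-C_1\tau}$, with $C_1$ fixed in Step 2. Suppose that
$q(f)\le\epsilon^2\|f\|^2$ on a closed subspace $\mathcal H_0$ of codimension at
most $k$. We will show that, for large $\tau$,
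\begin{equation}\label{goal}
k\ge c\,(\tau/\log\tau)^{n-1}.
\end{equation}
This is false for $\tau=C_2k^{1/(n-1)}\log k$ with $C_2$ large. For that $\tau$,
the spectral subspace on which $q-\epsilon^2\|\cdot\|^2$ is positive therefore
has dimension greater than $k$, which proves the proposition.

\emph{Step 1: duality.} Let $F$ be an $L^2$ vector field supported in $B_5$. For
$f\in\mathcal H_0$ we have
\[
|(W^{1/2}F,\nabla u_f)|\le\|F\|
\big(R\|\nabla u_f\|^2_{L^2(\Omega\setminus U)}+\epsilon^2\|f\|^2\big)^{1/2}.
\]
By the Riesz theorem there are $F'\in L^2(\Omega\setminus U)$ and
$f'\in\mathcal H$, both linear in $F$, with $\|F'\|\le R^{1/2}\|F\|$ and
$\|f'\|\le\epsilon\|F\|$, such that $G=W^{1/2}F-F'$ satisfies
\begin{equation}\label{dual}
(G,\nabla u_f)=(f',f)
\end{equation}
for $f\in\mathcal H_0$. After at most $k$ linear conditions on $F$, \eqref{dual}
holds for all $f\in\mathcal H$.

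For every $F$, let $v=v_F\in H^1_0(\Omega)$ solve
$\dv_g(\sigma_1\nabla v-G)=0$, and extend $v$ by zero. Then
$\|v\|_{H^1}\lesssim\|F\|$. In $B_{12}$ it solves
$\dv(\gamma A\nabla v)=\dv(\mathsf BF)$, where $\mathsf B$ is bounded and is
nonzero wherever $W$ is.

The open set $V=(U\cup B_*)\setminus\overline{B_5}$ is connected. Let
$\varphi\in C_c^\infty(V)$ have trace $f$ on $\partial\Omega$. Since $G$ vanishes
on the support of $\varphi$, and $(\sigma_1\nabla v,\nabla u_f)=0$,
\[
(\gamma\nabla v,\nabla\varphi)=(\sigma_1\nabla v-G,\nabla\varphi)
=(\sigma_1\nabla v-G,\nabla u_f)=-(G,\nabla u_f).
\]
Under the conditions above, it follows that
$\|Pv\|_{H^{-1}(V)}\lesssim\epsilon\|F\|$.

\emph{Step 2: the field is confined.} Apply Proposition \ref{ucp} with
$V_0=B_*\setminus\overline\Omega$, where $v=0$, and with parameter $61\tau$. Fix
$C_1$ large. After $O(\tau^{n-1-\delta})$ further conditions on $F$,
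\begin{equation}\label{outer}
\|v\|_{H^1(9\le|x|\le10)}\le e^{-60\tau}\|F\|.
\end{equation}
Let $y$ be given by Proposition \ref{carl}. Suppose that $F$ is supported in
$\{|x-y|\le r\}$, where $5/2\le r\le9/2$. Apply that proposition to $\chi v$ and
use \eqref{cut}; this costs at most $\tau^{n-1-\delta}$ more conditions. We have
$\phi\le\tau r^2/2$ on the support of $F$ and on $\{|x|\le2\}$, while
$\phi\le53\tau$ on $\Sigma$. With \eqref{outer} we obtain
$\|e^\phi\chi v\|_1\le\tau^Ce^{\tau r^2/2}\|F\|$. Hence, for
$\ell=C_3\tau^{-1}\log\tau$ with $C_3$ large,
\begin{equation}\label{conf}
\|\nabla v\|_{L^2(|x-y|\ge r+\ell,\ |x|\le9)}\le\tau^{-1}\|F\|.
\end{equation}
In all, \eqref{conf} holds under at most $N'=k+C\tau^{n-1-\delta}$ linear
conditions on $F$.

\emph{Step 3: too many fields are not confined.} We now use the Euclidean $L^2$
norms of the chart. Let $C_0$ be a constant with
$\|\nabla v_F\|_{L^2(B_{12})}\le C_0\|F\|$; it does not depend on $\tau$ or $k$.
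Lemma \ref{dip} applies at almost every point of $\{W\ne0\}$ in the chart. So
there is a set $E\subset\{3<|x|<4\}$ of positive outer measure on which it
applies with one constant $c_0$.

The set $E$ is covered by $O(\ell^{-1})$ shells
$\{r-2\ell\le|x-y|\le r-\ell\}$ with $5/2\le r\le9/2$. One of them contains apart of $E$ of outer measure at least $c\ell$. Hence it contains points
$x_1,\dots,x_N\in E$ which are $12\ell$-separated, with $N\ge c\ell^{1-n}$.

Let $F_i$ be the dipole of Lemma \ref{dip} at $x_i$. Let $\nu_i$ be the direction
of $x_i-y$, and put $B_i'=B(x_i+4\ell\nu_i,\ell)$. The $F_i$ are orthonormal and
supported in $\{|x-y|\le r\}$. The balls $B_i'$ are disjoint and lie in the
region in \eqref{conf}. Let $G_i$ be the field $1_{B_i'}\nabla v_{F_i}$
normalized in $L^2$, and define the matrix $\mathsf M_{ij}=(\nabla v_{F_j},G_i)$.
The $G_i$ are orthonormal, so $\|\mathsf M\|\le C_0$. Lemma \ref{dip} gives
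$\mathsf M_{ii}\ge c_0$. By \eqref{conf}, $\mathsf M$ has norm at most
$\tau^{-1}$ on a subspace of codimension at most $N'$. Taking the trace,
\[
c_0N\le C_0N'+N\tau^{-1}.
\]
Since $N\gtrsim(\tau/\log\tau)^{n-1}$ and $\delta>0$, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $u$ and $u'$ be the solutions for $\sigma_1$ and $\sigma_2$ with trace $f$.
We use the standard monotonicity inequalities (see \cite{HU}):
\[
\int_\Omega\langle(\sigma_1-\sigma_1\sigma_2^{-1}\sigma_1)\nabla u,\nabla u\rangle
\le\Lambda_{\sigma_2}(f)-\Lambda_{\sigma_1}(f)
\le\int_\Omega\langle(\sigma_2-\sigma_1)\nabla u,\nabla u\rangle .
\]
The right one is Dirichlet's principle. The left one follows by expanding
$\int|\sigma_2^{1/2}\nabla u'-\sigma_2^{-1/2}\sigma_1\nabla u|^2\ge0$ and using
$\int\langle\sigma_1\nabla u,\nabla u'\rangle=\Lambda_{\sigma_1}(f)$.

If $\sigma_2\ge\sigma_1$ on $U$, take
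$W=\gamma\,\mathrm{Id}-\gamma^2\sigma_2^{-1}$. If $\sigma_2\le\sigma_1$ on $U$,
take $W=\sigma_1-\sigma_2$. In either case $W$ is positive semidefinite, and it
is nonzero where $\sigma_2\ne\sigma_1$. For $R$ large we have
$\pm(\Lambda_{\sigma_2}-\Lambda_{\sigma_1})\ge q$, and Proposition \ref{loc}
completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{incl}]
Choose a neighbourhood $B_*$ of a point of $\Gamma$ such that $\Omega\cap B_*$ is
connected and misses $K_1\cup K_2$. Let $\mathcal O$ be the component of
$\Omega\setminus(K_1\cup K_2)$ containing $\Omega\cap B_*$. If
$\Omega\cap\partial\mathcal O\subset K_1\cap K_2$, then $\mathcal O$ is open and
closed in each of the connected sets $\Omega\setminus K_j$. In that case
$K_1=K_2$.

Otherwise, after relabelling, there is a point
$x\in\partial\mathcal O\cap(K_2\setminus K_1)$. It lies on $\partial K_2$. Take a
ball $B\subset\Omega\setminus K_1$ about $x$ on which
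$\sigma_2-\gamma\,\mathrm{Id}$ has one sign. This difference is not a.e.\ zero on
$B$, because $x\in K_2$. Theorem \ref{main} with $U=\mathcal O\cup B$ gives
$\Lambda_{\sigma_1}\ne\Lambda_{\sigma_2}$, contrary to the hypothesis.
\end{proof}

\end{document}
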